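\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\sums}[1]{\langle #1\rangle}

\begin{document}
\title{The growth exponent of torsion points on subvarieties of the algebraic torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}Let $X\subset\Gm^n$ be an irreducible variety of dimension $d$ which is not a torsion coset, and let $\delta$ be the dimension of its stabilizer. Schefer proved that $X$ has $O(T^{d+1-1/(d-\delta+1)})$ torsion points of order at most $T$. We lower the exponent to $d+\eps$ whenever $d-\delta\neq1$. Over the algebraic closure of a finite field this matches the known lower bound $T^d$ up to the $\eps$. If $d-\delta=1$ we lower the exponent from $d+1/2$ to $d+1/6+\eps$. We also show that the bound $O(T^d)$ fails in general, which disproves a conjecture of Fink.

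\section{Introduction}
\paragraph{Main results.} Let $K$ be an algebraically closed field and let $X$ be a closed subvariety of the torus $\Gm^n$ over $K$. We write $X_T$ for the set of torsion points on $X$ whose order is at most $T$, and $\Stab(X)$ for the group of all $\mathbf g\in\Gm^n(K)$ with $\mathbf gX=X$. A torsion coset is a translate of a subtorus by a torsion point. Following Schefer \cite{Sch}, we call an irreducible $X$ admissible unless it is a torsion coset of positive dimension.

Put $d=\dim X$ and $\delta=\dim\Stab(X)$. One always has $\#X_T\ll_XT^{d+1}$, and torsion cosets of positive dimension attain this order of growth (Proposition 1.3 and Theorem 1.4 in \cite{Sch}). For admissible $X$ the main theorem of \cite{Sch} states that
\begin{equation}\label{eq:schefer}
\#X_T\ll_X T^{d+1-\frac1{d-\delta+1}}.
\end{equation}
In characteristic zero Laurent's theorem \cite{Lau} gives much more, so the interest lies in the field $K=\overline\F_p$. There $\#X_T\gg_XT^d$ for large $T$ by Theorem 1.6 in \cite{Sch}. We know of no published improvement of \eqref{eq:schefer}. Our main result is

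\begin{theorem}\label{thm:main}Let $K$ be an algebraically closed field, let $X\subset\Gm^n$ be irreducible and admissible, and put $d=\dim X$ and $\delta=\dim\Stab(X)$. For all $\eps>0$ and $T\ge1$ we have
$$\#X_T\ll_{X,\eps}\begin{cases}T^{d+\eps}&\text{if }d-\delta\ne1,\\ T^{d+\frac16+\eps}&\text{if }d-\delta=1.\end{cases}$$\end{theorem}

Together with the lower bound this determines the growth exponent.

\begin{corollary}If $K=\overline\F_p$ and $d-\delta\ge2$, then $\log\#X_T/\log T\to d$ as $T\to\infty$.\end{corollary}

We expect the same for $d-\delta=1$, but we do not prove it. For the line $x+y=1$ our exponent is $7/6+\eps$, compared with $3/2$ in \eqref{eq:schefer}. Fink conjectured that $\#X_T\ll T$ for this line over $\overline\F_2$, see the introduction of \cite{Sch}. This turns out to be false, and the $\eps$ in the bound $T^{d+\eps}$ cannot be omitted.

\begin{theorem}\label{thm:lower}Let $p$ be a prime and $0\le\delta<d$. Let $X\subset\Gm^{d+1}(\overline\F_p)$ be the hypersurface $x_1+\dots+x_{d-\delta+1}=1$, whose stabilizer has dimension $\delta$. Then $\limsup_{T\to\infty}\#X_T/T^d=\infty$.\end{theorem}

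Our proof treats the points of each exact order $N$ separately. The closest earlier results of this kind concern curves. Garc\'ia and Voloch \cite{GV}, Heath-Brown and Konyagin \cite{HBK}, and Corvaja and Zannier \cite{CZ} obtain bounds of the shape $N^{2/3}$ from auxiliary polynomials and derivations. They need $p$ to be large in terms of $N$, while our $p$ is fixed. Proposition \ref{prop:single} is a substitute in every dimension. Its exponent $d-d/(d+2)$ is the one found by Andrews \cite{And} for lattice points on strictly convex hypersurfaces. That a point of large degree on a curve cannot have small order is due to Voloch \cite{Vol}, and Proposition \ref{prop:long} is a counting statement in the same direction.

\paragraph{Overview of the proofs.} We may assume that $X$ is defined over $\F_q$ and has trivial stabilizer. The number of points of order $N$ on $X$ is the dimension of the space of functions on these points, and this space is spanned by monomials with exponents modulo $N$. The trivial bound is $O(N^d)$, and we want to save a factor $N$ on average.

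Suppose first that the order $k$ of $q$ modulo $N$ is at least $T^\eps$. Then the powers of $q$ satisfy many short additive relations modulo $N$. Each relation confines one Frobenius conjugate of a point to the intersection of $X$ with a translate of $X$. By multiplying relations we impose this on almost all members of a large family of conjugates. With an exponential sum estimate of Bourgain this saves the whole factor $N$, up to $T^\eps$. Relations between conjugates, and intersections with translates, are familiar from proofs of the Manin--Mumford conjecture such as \cite{Hin,Hru}.

For the other $N$ we save $N^{d/(d+2)}$, unless $N$ has a large divisor in a very thin set. Let us describe the idea for the line. In low degree two suitable conjugates $(x_1,y_1)$ and $(x_2,y_2)$ of a point behave like independent points of the line. The valuations at $x_1=0$ and at $y_2=0$ do not see the exponents of $y_1$ and $x_2$. So we can change these exponents in a family of monomials without destroying linear independence. We use this freedom to move all exponents into a prescribed small set $S\subset\Z/N\Z$. A lemma of Petridis then shows that the monomials with exponents in $S$ already account for almost all of the dimension.

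Finally we count the $N$ with small $k$. Apart from their small prime factors, which we remove with an element of prime order in the Galois group, there are only about $T^{1/2}$ of them. The powerful parts of the numbers $N$ form a set of the same size and are treated along with them. The saving $d/(d+2)$ is at least $1/2$ if $d\ge2$. For $d=1$ we lose $1/2-1/3=1/6$.

\paragraph{Organisation of the article} Section \ref{sec:hilb} translates the problem into one about Hilbert functions, and section \ref{sec:long} deals with large $k$. Sections \ref{sec:digits} and \ref{sec:abs} contain the combinatorial and the algebraic input for the bound in section \ref{sec:single}. We prove Theorem \ref{thm:main} in sections \ref{sec:sum} and \ref{sec:gen}, and Theorem \ref{thm:lower} in section \ref{sec:lower}. Some standard geometry of numbers is left to the appendix.

\section{Notation}
In sections \ref{sec:hilb} to \ref{sec:sum} we assume that $K=\overline\F_p$, that $X$ is irreducible of dimension $d\ge1$ and defined over $\F=\F_q$, and that $\Stab(X)=\{\mathbf 1\}$. We fix $0<\eps<1/2$, and $T$ is sufficiently large. The integer $N\le T$ is positive and coprime to $p$. We put $R=\Z/N\Z$, we let $\Gamma\subset R^*$ be the group generated by $q$, and we write $k(N)=\#\Gamma$. The set of points of $X$ of order exactly $N$ is denoted by $X(N)$. The group $\Gamma$ acts on it by $\x\mapsto\x^\gamma$. For a vector $\mathbf u$ we put $\x^{\mathbf u}=x_1^{u_1}\cdots x_n^{u_n}$, and $|\mathbf u|$ is the maximum norm.

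A quantity is \emph{bounded} if it has a bound depending only on $X$ and on parameters, such as $\eps$, which are fixed before $T$ and $N$. Implied constants are bounded, and $o(1)$ refers to $T\to\infty$, uniformly in $N$. We write $\mathrm e(x)=\exp(2\pi ix)$, $\|x\|$ for the distance from $x$ to $\Z$, and $[t]=\{a\in\Z:|a|<t\}$.

\begin{definition}A progression is a set $S=\gamma_1[t_1]+\dots+\gamma_w[t_w]\subset R$ with $\gamma_i\in\Gamma$, $t_i\ge1$ and bounded $w$, taken together with this presentation. We put
$$S^\perp=\{b\in N^{-1}\Z/\Z:\|b\gamma_i\|\le1/t_i\text{ for all }i\}.$$
For $A,B\subset R$ we write $A\prec_\lambda B$ if $A$ is covered by $O(\lambda)$ translates of $B$.\end{definition}

The following facts are proved in the appendix.

\begin{lemma}\label{lem:prog}Let $S$ be a progression as above.
\begin{enumerate}
\item[(i)] Multiplying all $t_i$ by $\lambda\ge1$ gives a progression $S'\prec_{\lambda^w}S$. Every $A\subset R$ satisfies $A\prec_\lambda S$ with $\lambda=\#(A+S)/\#S$.
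\item[(ii)] We have $\#S\cdot\#S^\perp\asymp N$.
\item[(iii)] Let $\gamma\in\Gamma$ and $g(j)=\#(S+\gamma[q^j])$. Then $\Z_{\ge0}$ is a union of at most $2w+4$ intervals, on each of which $g(j)$ or $g(j)/q^j$ is constant up to a bounded factor.
\end{enumerate}\end{lemma}

\section{Hilbert functions}\label{sec:hilb}
We count points by bounding the dimension of spaces of monomials.

\begin{definition}Let $Y\subset X(N)$ be $\Gamma$-invariant, with coordinate ring $\F[Y]$. For $S\subset R$ let $V_Y(S)\subset\F[Y]$ be the span of the $\x^{\mathbf u}$ with $\mathbf u\in S^n$, and let $h_Y(S)=\dim V_Y(S)$.\end{definition}

The product of two subspaces is the span of the products of their elements. Thus $V_Y(S+S')=V_Y(S)V_Y(S')$. If $A\prec_\lambda S$, then $V_Y(A)$ lies in a sum of $O(\lambda^n)$ monomial multiples of $V_Y(S)$, so $h_Y(A)\ll\lambda^nh_Y(S)$. For $N_0\mid N$ we have
\begin{equation}\label{eq:image}h_Y(N_0R)=\#\{\x^{N_0}:\x\in Y\}.\end{equation}
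Every $\gamma\in\Gamma$ induces an automorphism of the $\F$-algebra $\F[Y]$, namely a power of $f\mapsto f^q$. It maps $V_Y(S)$ to $V_Y(\gamma S)$ and does not change the zero set of a function.

By Noether normalisation we can fix algebraically independent functions $\mathbf z=(z_1,\dots,z_d)$ in $\F[X]$ such that $\F[X]$ is a finite $\F[\mathbf z]$-module.

\begin{lemma}\label{lem:noether}Let $w$ be bounded and $t_1,\dots,t_w\ge0$. Let $V\subset\F[X^w]$ be the span of the monomials $\x_1^{\mathbf u_1}\cdots\x_w^{\mathbf u_w}$ with $|\mathbf u_i|\le t_i$. Let $P$ be the space of polynomials in $\mathbf z(\x_1),\dots,\mathbf z(\x_w)$ of degree at most $Ct_i$ in the $i$-th group of variables. For a suitable bounded $C$ the following holds.
\begin{enumerate}
\item[(i)] $V$ lies in a sum of boundedly many spaces $fP$ with $f\in\F[X^w]$.
\item[(ii)] Every nonzero element of $V$ divides a nonzero element of $P$.
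\end{enumerate}\end{lemma}
\begin{proof}Fix generators of $\F[X]$ over $\F[\mathbf z]$, one of which is $1$. Multiplication by $x_j^{\pm1}$ is described on them by a matrix over $\F[\mathbf z]$. Their products form a vector $\mathbf f$ of generators of $\F[X^w]$. For $G\in V$ we get $G\mathbf f=B\mathbf f$, where the entries of the matrix $B$ have degree $O(t_i)$ in $\mathbf z(\x_i)$. This proves (i). Moreover $G$ is a root of the characteristic polynomial of $B$. As $\F[X^w]$ is a domain, a nonzero $G$ divides the lowest nonzero coefficient of that polynomial.\end{proof}

Substituting $\x_i=\x^{\gamma_i}$ we see that every progression satisfies
\begin{equation}\label{eq:hilb}h_Y(\gamma_1[t_1]+\dots+\gamma_w[t_w])\ll(t_1\cdots t_w)^d.\end{equation}

\begin{lemma}\label{lem:fibre}Let $N_0\mid N$. Suppose that $N_0=1$, or that some $\sigma\in\Gamma\setminus\{1\}$ is congruent to $1$ modulo $N_0$. Then $\#X(N)\ll N_0^{d-1}h_{X(N)}(N_0R)$.\end{lemma}
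\begin{proof}By \eqref{eq:image} we have to bound the fibres of $\x\mapsto\x^{N_0}$ on $X(N)$, and we may assume $N_0>1$. On a fibre $\boldsymbol\zeta=\x^{\sigma-1}$ is constant and different from $\mathbf 1$. So the fibre lies in $X\cap\boldsymbol\zeta^{-1}X$, which has bounded degree and dimension at most $d-1$. Each coordinate takes at most $N_0$ values on the fibre. B\'ezout's theorem and induction on the dimension give $O(N_0^{d-1})$ points.\end{proof}

\section{Long Frobenius orbits}\label{sec:long}
In this section we save a full power of $N$ when $\Gamma$ is large. We rely on the main theorem of \cite{Bou}.

\begin{theorem}[Bourgain]\label{thm:bourgain}For every $\eps>0$ there is $\beta>0$ with the following property. If $M$ is any positive integer, $H<(\Z/M\Z)^*$ has at least $M^\eps$ elements and $\gcd(a,M)=1$, then $\sum_{\gamma\in H}\mathrm e(a\gamma/M)\ll_\eps M^{-\beta}\#H$.\end{theorem}

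Throughout the section we assume that
\begin{equation}\label{eq:long}N=N_0M,\qquad\gcd(N_0,M)=1,\qquad k(N_0M')\ge M'^{\eps}k(N_0)\ \text{ for all }M'\mid M.\end{equation}
Let $H=\{\gamma\in\Gamma:\gamma\equiv1\bmod N_0\}$. Its image modulo $M'$ has order $k(N_0M')/k(N_0)$. Hence for $b\in M^{-1}\Z/\Z$ the average $\psi(b)$ of $\mathrm e(b\gamma)$ over $H$ satisfies $\psi(b)\ll\ord(b)^{-\beta}$. Fix an odd $m\ge3$ with $(m-1)\beta\ge3$. Then $\sum_b|\psi(b)|^{m-1}\ll1$.

A \emph{relation} is a tuple $(\gamma_0,\dots,\gamma_m)\in H^{m+1}$ with $\sum_i(-1)^i\gamma_i=0$ in $R$. Since $m$ is odd, this is a condition modulo $M$ only. Given $J$ relations $\boldsymbol\gamma=(\gamma^{(j)}_i)$ and $\mathbf i\in\mathcal I=\{1,\dots,m\}^J$ we put $\gamma_{\mathbf i}=\gamma^{(1)}_{i_1}\cdots\gamma^{(J)}_{i_J}$.

\begin{lemma}\label{lem:equi}Fix $J$ and choose $J$ relations independently and uniformly at random. The expectation of $\mathrm e(\sum_{\mathbf i}b_{\mathbf i}\gamma_{\mathbf i})$ tends to $0$ as the order of $\mathbf b\in(M^{-1}\Z/\Z)^{\mathcal I}$ tends to infinity. The probability that $\gamma_0^{(j)}=\gamma_1^{(j)}$ for some $j$ tends to $0$ as $M\to\infty$. Both limits are uniform in $N$.\end{lemma}
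\begin{proof}Let $r$ be the order of $\mathbf b$. For $J=1$ the expectation equals
$$\sum_{u}\psi(u)\prod_{i=1}^m\psi(b_i+(-1)^iu)\Big/\sum_u|\psi(u)|^{m+1},$$
where $u$ runs over $M^{-1}\Z/\Z$. The denominator is at least $1$. Some $b_i$ has order at least $r^{1/m}$, so for each $u$ one of $u$ and $b_i+(-1)^iu$ has order at least $r^{1/(2m)}$. We bound these two factors pointwise and apply H\"older's inequality to the other $m-1$. The expectation is thus $O(r^{-\beta/(2m)})$.

By Fourier inversion, the probability that $\sum b_i\gamma_i$ takes a given value is at most the mean of the absolute values of the expectations for $j\mathbf b$, where $0\le j<r$. For any $s$ at most $s^2$ of these multiples have order at most $s$. So this probability tends to $0$ as $r\to\infty$. Applied to $(\gamma_0-\gamma_1)/M=\sum_{i\ge2}(-1)^{i+1}\gamma_i/M$ this proves the second assertion. It also shows that the order of $\sum b_i\gamma_i$ tends to infinity in probability.

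For $J\ge2$ we sum over $i_J$ first. By what we just saw, the resulting vector indexed by $\{1,\dots,m\}^{J-1}$ has an order which tends to infinity in probability. We conclude by induction.\end{proof}

\begin{proposition}\label{prop:long}If \eqref{eq:long} holds and $M\ge T^\eps$, then $\#X(N)\ll T^{d-1+\eps}$.\end{proposition}
\begin{proof}Put $D=(d-1)m^J+(m-1)^J$ and fix $J$ such that $D/(m^J-1)<d-1+\eps$. Call $\boldsymbol\gamma$ good if $\gamma_0^{(j)}\ne\gamma_1^{(j)}$ for all $j$. By Lemma \ref{lem:equi} at least half of all $\boldsymbol\gamma$ are good.

Let $\mathbf i(j,l)$ arise from $\mathbf i$ by changing the $j$-th entry to $l$. Let $\mathcal Z$ be the constructible set of all $(\x_{\mathbf i})\in X^{\mathcal I}$ such that, whenever $i_j=1$, the point
$$\boldsymbol\zeta=\prod_{l=2}^m\x_{\mathbf i(j,l)}^{(-1)^{l+1}}$$
satisfies $\boldsymbol\zeta\ne\mathbf 1$ and $\boldsymbol\zeta\x_{\mathbf i}\in X$. Choose the $\x_{\mathbf i}$ in decreasing lexicographic order. If $\mathbf i$ has an entry $1$, then the earlier choices confine $\x_{\mathbf i}$ to a set $X\cap\boldsymbol\zeta^{-1}X$ of dimension at most $d-1$. Hence $\dim\mathcal Z\le D$. If $\boldsymbol\gamma$ is good and $\x\in X(N)$, then $(\x^{\gamma_{\mathbf i}})_{\mathbf i}\in\mathcal Z$.

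Let $\mathcal C$ be the set of $\mathbf c\in[t]^{\mathcal I}$ with $\sum c_{\mathbf i}=0$, and let $S_{\boldsymbol\gamma}=\{\sum c_{\mathbf i}\gamma_{\mathbf i}:\mathbf c\in\mathcal C\}\subset N_0R$. We have $\#\mathcal C\gg t^{m^J-1}$. For good $\boldsymbol\gamma$ the Hilbert function of the closure of $\mathcal Z$ gives $h_{X(N)}(S_{\boldsymbol\gamma}-S_{\boldsymbol\gamma})\ll t^D$. The constants do not depend on $t$. So we can fix a bounded $t$ such that $\lambda=\#\mathcal C/4>1$ and
$$h_{X(N)}(S_{\boldsymbol\gamma}-S_{\boldsymbol\gamma})\le\lambda^{d-1+\eps}\quad\text{for all good }\boldsymbol\gamma.$$

For $b\in M^{-1}\Z/\Z$ let $\phi_{\boldsymbol\gamma}(b)$ be the average of $\mathrm e(b\sum c_{\mathbf i}\gamma_{\mathbf i})$ over $\mathcal C$. Expand $|\phi_{\boldsymbol\gamma}(b)|^2$ and apply Lemma \ref{lem:equi} to the vectors $b(\mathbf c-\mathbf c')$ with $\mathbf c\ne\mathbf c'$. We find a bounded $r$ such that the mean of $|\phi_{\boldsymbol\gamma}(b)|^2$ is at most $2/\#\mathcal C$ if $\ord(b)>r$. The mean over the good $\boldsymbol\gamma$ is then at most $1/\lambda$. Let $s$ be minimal with $\lambda^s\ge M$. By averaging there are good $\boldsymbol\gamma_1,\dots,\boldsymbol\gamma_s$ with
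$$\sum_b|\phi_{\boldsymbol\gamma_1}(b)\cdots\phi_{\boldsymbol\gamma_s}(b)|^2\le r^2+1.$$
By Parseval's identity and Cauchy--Schwarz the set $\Sigma=S_{\boldsymbol\gamma_1}+\dots+S_{\boldsymbol\gamma_s}$ has at least $M/(r^2+1)$ elements. Taking a maximal family of disjoint translates of $\Sigma$ in $N_0R$ shows that $N_0R\prec_1\Sigma-\Sigma$. Therefore $h_{X(N)}(N_0R)\ll\lambda^{s(d-1+\eps)}\ll M^{d-1+\eps}$. Since $H\ne\{1\}$, Lemma \ref{lem:fibre} finishes the proof.\end{proof}

\section{Digits}\label{sec:digits}
Writing exponents in base $q$ lets us cut a progression into pieces. We show that these pieces behave, up to small errors, like subsets of a matroid.

\begin{definition}A digit is a pair $(\gamma,j)\in\Gamma\times\Z_{\ge0}$. A block is a set of digits $\{\gamma\}\times[j,j')$, and a digit set is a disjoint union $I$ of boundedly many blocks. For a progression $S$ we put
$$|I|=\frac{\#I}{\log_qT},\qquad\sums I=\sum_{(\gamma,j)\in I}\gamma q^j[q],\qquad\rk(I/S)=\log_T\frac{\#(\sums I+S)}{\#S}.$$
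We call $|I|$ the length of $I$. We call $I$ independent over $S$ if $\rk(I/S)=|I|+o(1)$. A basis of $I$ over $S$ is a digit set $I'\subset I$ which is independent over $S$ and has length $\rk(I/S)+o(1)$. If $S$ is not mentioned, it is $\{0\}$.\end{definition}

The block $\{\gamma\}\times[j,j')$ contributes $\gamma q^j[q^{j'-j}]$ to $\sums I$, so $\sums I$ is a progression. Up to errors $o(1)$ we have
$$\rk(I/S)\le|I|,\qquad\rk(I\cup I'/S)=\rk(I/S)+\rk(I'/S+\sums I),\qquad\rk(I/S+S')\le\rk(I/S).$$
For the last rule, cover $\sums I$ by translates of $S$ using Lemma \ref{lem:prog}(i). It follows that a digit set contained in an independent one is independent. We only ever apply these rules a bounded number of times.

\begin{lemma}\label{lem:basis}Every digit set $I$ has a basis over $S$. Its number of blocks is bounded solely in terms of the number of blocks of $I$ and the number of summands of $S$.\end{lemma}
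\begin{proof}Treating the blocks one after the other, we may assume that $I$ is a block. By Lemma \ref{lem:prog}(iii) it splits into boundedly many consecutive blocks, each of which is either independent or of rank $o(1)$ over the sum of $S$ and the preceding ones. By the rules above, the blocks of the first kind form a basis.\end{proof}

The next lemma is an approximate form of Edmonds' theorem on disjoint bases \cite{Edm}. We need to keep the number of blocks bounded. For this we adapt the auction algorithms for matroid intersection, see Blikstad and Tu \cite{BT}.

\begin{lemma}\label{lem:pack}Fix $\eta>0$. Let $S$ be a progression and $A$ a digit set with $|A|\le2$. Then there is a digit set $A'\subset A$ with
$$|A'|\ge|A|-(d+1)\rk(A/S)-o(1)$$
and a partition of $A'$ into digit sets $I_0,\dots,I_d$ such that $\rk(A'/S+\sums{I_j})\le\eta$ for all $j$.\end{lemma}
\begin{proof}In this proof ranks are taken over $S$, and ``over $I$'' means over $S+\sums I$. Let $P=\lceil6/\eta\rceil$. We maintain a price $\pi:A\to\{0,\dots,P\}$ and disjoint sets $I_0,\dots,I_d$ with union $\{\pi\ge1\}$. At the start $\pi=0$. Put $\pi_j=\pi-1$ on $I_j$ and $\pi_j=\pi$ elsewhere. We keep the following property for all $j$ and $m$:
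\begin{equation}\label{eq:inv}I_j\cap\{\pi_j=m\}\text{ is independent over }\{\pi_j<m\}.\end{equation}

A turn of $j$ goes as follows. For each $m<P$ use Lemma \ref{lem:basis} to extend $I_j\cap\{\pi_j=m\}$ to a basis of $\{\pi_j=m\}$ over $\{\pi_j<m\}$. Move the new digits into $I_j$, taking them out of the other sets if necessary, and raise their price by $1$. This does not change $\pi_j$. For $i\ne j$ the set $I_i$ can only shrink, $\pi_i$ can only grow, and $\pi_i$ is unchanged on what remains of $I_i$. So \eqref{eq:inv} is preserved. Right after the turn, $I_j\cap\{\pi_j\le m\}$ is a basis of $\{\pi_j\le m\}$ for each $m<P$.

A round consists of one turn for each $j$. No digit is moved more than $P$ times. So after boundedly many rounds there is a round in which the moved digits have total length at most $\eta/3$. We stop after it. All sets that occurred have boundedly many blocks.

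Choose $0\le m<P$ with $|\{\pi=m+1\}|\le\eta/3$ and put $A'=\{\pi\le m+1\}$. The final set $\{\pi\le m\}$ is contained in the set $\{\pi_j\le m\}$ of the last turn of $j$. The basis of the latter set obtained in that turn lies in the final $I_j\cap A'$, except for digits of length at most $\eta/3$. Hence $A'$ has rank at most $2\eta/3+o(1)$ over $I_j\cap A'$. By \eqref{eq:inv} each $I_j$ is independent, so $|\{\pi\ge1\}|\le(d+1)\rk(A/S)+o(1)$. This gives the bound for $|A'|$. The required partition consists of the sets $I_j\cap A'$, with $\{\pi=0\}$ added to one of them.\end{proof}

\section{Absorption}\label{sec:abs}
We now show that certain digits can be added to a progression almost without increasing its Hilbert function. In this section $Y\subset X(N)$ is nonempty and $\Gamma$-invariant.

\begin{definition}Let $A$ be a digit set. An $A$-polynomial is an $\F$-linear combination, with coefficients not all zero, of the products
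$$\prod_{(\gamma,j)\in A}\prod_{l=1}^dz_l(\x^{\gamma q^j})^{a(\gamma,j,l)},\qquad0\le a(\gamma,j,l)<q.$$
We call $A$ free on $Y$ if no $A$-polynomial vanishes on all of $Y$.\end{definition}

Split $A$ into blocks in any way and write $\sums A=\sum_i\gamma_i[t_i]$ accordingly. Since $z_l(\x^q)=z_l(\x)^q$, the $A$-polynomials are the expressions $G(\mathbf z(\x^{\gamma_1}),\mathbf z(\x^{\gamma_2}),\dots)$, where $G$ is a nonzero polynomial of degree less than $t_i$ in each variable of the $i$-th group. If $A'\subset A$, then every $A'$-polynomial is an $A$-polynomial.

\begin{lemma}\label{lem:free}Every digit set $I$ contains a digit set $A$ which consists of initial parts of the blocks of $I$, is free on $Y$, and satisfies $|A|\ge\log_Th_Y(\sums I)-(d-1)|I|-o(1)$.\end{lemma}
\begin{proof}Write $\sums I=\sum_{i\le w}\gamma_i[t_i]$ and $h=h_Y(\sums I)$. Map a polynomial ring in variables $Z_{il}$ to $\F[Y]$ by $Z_{il}\mapsto z_l(\x^{\gamma_i})$. Give $Z_{il}$ the weight $1/t_i$ and refine the weighted degree to a monomial order. Call a monomial standard if it is not the leading monomial of an element of the kernel. The standard monomials are linearly independent on $Y$, and their divisors are standard. Those of weighted degree at most $C$ span the image of all polynomials of weighted degree at most $C$. So by Lemma \ref{lem:noether}(i) there are $\gg h$ standard monomials $\prod Z_{il}^{a_{il}}$ with all $a_{il}\ll t_i$.

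Only $O(B(\log2B)^{dw})$ exponent vectors satisfy $\prod(a_{il}+1)\le B$. Hence one of these monomials has $\prod(a_{il}+1)\ge T^{-o(1)}h$. Let $t_i'$ be the largest power of $q$ which exceeds neither $t_i$ nor $\min_l(a_{il}+1)$. Then $\prod t_i'\ge T^{-o(1)}h/\prod t_i^{d-1}$. We keep the first $\log_qt_i'$ digits of the $i$-th block.\end{proof}

\begin{lemma}\label{lem:val}There are real valuations $v_0,\dots,v_d$ of $\F(X)$ such that the groups $\Lambda_j=\{\mathbf u\in\Z^n:v_j(\x^{\mathbf u})=0\}$ have rank $n-d$ and together span $\Q^n$.\end{lemma}
\begin{proof}Let $L\subset\Q^n$ be a hyperplane. The monomials with exponents in $L\cap\Z^n$ define the quotient of $\Gm^n$ by a one-dimensional subtorus. This subtorus does not stabilize $X$, so the image of $X$ has dimension $d$. Thus $d$ of these monomials are algebraically independent on $X$. Give them $\Q$-linearly independent real values, and extend the resulting valuation to the finite extension $\F(X)$. The value group has rational rank $d$. So the associated group $\Lambda$ has rank $n-d$ and spans a complement to our $d$ exponents. In particular $\Lambda\not\subset L$.

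Start with any such $\Lambda_0$. As long as the groups found so far lie in a hyperplane $L$, the construction increases the dimension of their span. So $d$ more steps suffice.\end{proof}

The following is a lemma of Petridis \cite{Pet}, transferred to subspaces as in Lecouvey \cite{Lec}. We repeat the proof because our algebra has zero divisors.

\begin{lemma}\label{lem:pet}Let $V$ and $B\ne0$ be subspaces of $\F[Y]$. There is a nonzero subspace $Z\subset B$ such that $\dim(VZC)\le\frac{\dim(VB)}{\dim B}\dim(ZC)$ for all subspaces $C$.\end{lemma}
\begin{proof}Choose $0\ne Z\subset B$ with minimal ratio $\lambda=\dim(VZ)/\dim Z$. We prove $\dim(VZC)\le\lambda\dim(ZC)$ by induction on $\dim C$. Let $C=C'+\F c$ and $Z'=\{f\in Z:fc\in ZC'\}$. Then $\dim(ZC)-\dim(ZC')=\dim Z-\dim Z'$. Since $VZ'c\subset VZC'$, we have
$$\dim(VZC)-\dim(VZC')\le\dim(VZ)-\dim(VZ')\le\lambda(\dim Z-\dim Z').\qedhere$$\end{proof}

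\begin{proposition}\label{prop:abs}Let $S$ be a progression and let the digit set $A$ be free on $Y$. Suppose that $A$ is partitioned into digit sets $I_0,\dots,I_d$ with $\rk(A/S+\sums{I_j})\le\eta$ for all $j$. Then there is a sum $S'$ of boundedly many copies of $S$ and a subspace $Z\subset V_Y(S')$ which contains a divisor of an $A$-polynomial and satisfies
$$\dim(V_Y(\sums A)ZC)\ll T^{n\eta}\dim(ZC)\quad\text{for all subspaces }C\subset\F[Y].$$\end{proposition}
\begin{proof}Split each $I_j$ into blocks and write $\sums A=\sum_{l\le w}\gamma_l[t_l]$ accordingly. Let $v^{(l)}=v_j$ if the $l$-th block lies in $I_j$. To a monomial $\prod_l\x_l^{\mathbf u_l}$ on $X^w$ we attach the value vector $(v^{(l)}(\x^{\mathbf u_l}))_l$.

Monomials with distinct value vectors are linearly independent in $\F[X^w]$. Indeed, in a nontrivial linear combination of them pick one whose value vector $(c_l)$ is minimal in the product order. For each $l$ take a linear form on $\F[X]$ which vanishes on $\{v^{(l)}>c_l\}$ but not on $\x^{\mathbf u_l}$. The tensor product of these forms kills all the monomials except the chosen one.

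By Lemma \ref{lem:val} there is a basis $\boldsymbol\xi_1,\dots,\boldsymbol\xi_n$ of $\Q^n$ with $\boldsymbol\xi_i\in\Lambda_{j(i)}$. The exponents $\mathbf u_l=\sum_ia_{il}\boldsymbol\xi_i$ with $a_{il}\in[t_l]$ give at least $\prod t_l^d$ value vectors. Keep one tuple $(\mathbf u_l)$ for each of them. By Lemma \ref{lem:prog}(i) there is a set $\Theta$ of $O(T^\eta)$ elements with $\sums A\subset\Theta+S+\sums{I_j}$ for all $j$. Hence for each $i$ we can achieve
$$\sum_la_{il}\gamma_l\in\theta_i+S\quad\text{with some }\theta_i\in\Theta$$
by changing only those $a_{il}$ whose block lies in $I_{j(i)}$, each by less than $t_l$. As $\boldsymbol\xi_i\in\Lambda_{j(i)}$, this does not change the value vector.

Fix a small constant $c>0$. By the pigeonhole principle, $\gg T^{-n\eta}\prod t_l^d$ of the modified tuples have the same $\theta_1,\dots,\theta_n$ and differ from each other by at most $ct_l$ in the $l$-th component. Subtract one of these tuples from all of them. We obtain tuples with distinct value vectors, with $|\mathbf u_l|\le ct_l$ and with $\sum_l\gamma_l\mathbf u_l\in(S')^n$, where $S'$ is as in the statement.

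Let $B\subset V_Y(S')\cap V_Y(\sums A)$ be spanned by the corresponding monomials under the substitution $\x_l=\x^{\gamma_l}$. If $c$ is small enough, Lemma \ref{lem:noether}(ii) shows that every nontrivial combination of them divides an $A$-polynomial. Since $A$ is free, they stay linearly independent on $Y$. With \eqref{eq:hilb} we get
$$\dim(V_Y(\sums A)B)\ll\prod_lt_l^d\ll T^{n\eta}\dim B.$$
Now apply Lemma \ref{lem:pet}.\end{proof}

\section{Bound for a single order}\label{sec:single}
There is no saving for $N=q^j-1$, so some orders have to be set aside. The first lemma is used to show that they are rare.

\begin{lemma}\label{lem:rec}For all $\kappa,\eta>0$ there is an integer $m$, and for large $T$ a set $\mathcal G\subset\Z[x]$ of at most $T^\eta$ polynomials, with the following property. Let $N\le T$, let $\gamma\ge T$ be an integer coprime to $N$, and let $b\in N^{-1}\Z/\Z$ satisfy $\|b\gamma^i\|\le T^{-\kappa}$ for $0\le i\le m$. Then $\ord(b)$ divides a nonzero integer $g(\gamma)$ with $g\in\mathcal G$.\end{lemma}
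\begin{proof}Let $r=\lceil2/\kappa\rceil$ and $m>2r$. We put $1$ into $\mathcal G$ and assume $b\ne0$. By the pigeonhole principle there is a nonzero $f=\sum f_jx^j\in\Z[x]$ of degree less than $r$ with $|f_j|\le T^{\kappa/2}$ and $N\mid f(\gamma)$. Let $y_i\in[-T^{-\kappa},T^{-\kappa}]$ represent $b\gamma^i$. For $0\le i\le m-\deg f$ the sum $\sum_jf_jy_{i+j}$ is an integer of absolute value less than $1$, so it vanishes. Thus $y_0,\dots,y_m$ is the beginning of a rational linear recurrence sequence. Let $g\in\Z[x]$ be its primitive minimal polynomial, of degree $s<r$. Then $g(\gamma)b=0$.

Consider the Hankel matrices $H_i=(Ny_{i+j+l})_{0\le j,l<s}$. The matrix $H_0$ is invertible, and $H_iH_0^{-1}$ is the $i$-th power of the companion matrix of $g$. Take $i=m-2r$. If $g(\alpha)=0$, then $\alpha^i$ is a root of $\det(xH_0-H_i)$, a nonzero polynomial with integer coefficients of size $O(T^r)$. So the absolute multiplicative Weil height of $\alpha$ is $O(T^{r/i})$. The Mahler measure of $g$ is the product of the heights of its roots. Hence the coefficients of $g$ are $O(T^{r^2/i})$. If $m$ is large, there are fewer than $T^\eta$ such polynomials, and none of them has a root $\gamma\ge T$.\end{proof}

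\begin{proposition}\label{prop:single}Fix $w_0$. For large $T$ there is a set $\mathcal E$ of at most $T^\eps$ positive integers with the following property. Let $N=N_0M\le T$. Suppose that $W\subset\Gamma$ consists of at most $w_0$ elements, all congruent to $1$ modulo $N_0$, and that
\begin{equation}\label{eq:W}\#\sum_{\gamma\in W}\gamma[T^\eps]\ge T^{-\eps}M.\end{equation}
Then $M$ has a divisor $M_1\in\mathcal E$ such that
$$h_{X(N)}(N_0R)\le T^{C\eps}\max\big\{M_1^d,\ M^{d-\frac d{d+2}}\big\},$$
where $C$ depends only on $n$.\end{proposition}
\begin{proof}Put $\mu=\log_TM$ and $U=W\times[0,\lceil\eps\log_qT\rceil)$. The set $\sums U$ meets only $O(T^\eps)$ classes modulo $N_0$. With \eqref{eq:W} and Lemma \ref{lem:prog}(i) this gives
\begin{equation}\label{eq:U}N_0R\prec_{T^{2\eps}}\sums U\qquad\text{and}\qquad\#(\sums U+\gamma\sums U)\ll T^{2\eps}M\ \text{ for all }\gamma\in\Gamma.\end{equation}

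\emph{Step 1: parameters.} In Step 3 we construct a digit set $D\subset U$ by two applications of Lemma \ref{lem:basis}. It has at most $w$ blocks, where $w$ depends only on $w_0$. Put $\kappa=\eps/w$ and $j_1=\lceil\kappa\log_qT\rceil$. Let $m$ and $\mathcal G$ be given by Lemma \ref{lem:rec} for $\kappa$ and $\eps^2/2$. By van der Waerden's theorem there is $L$ such that every colouring of $\{1,\dots,L\}$ with at most $2/\kappa$ colours has a monochromatic arithmetic progression with $m+1$ terms. Fix $J$ and $\eta$ with
$$(1-\eps/4)^J\le\frac{\eps}{2n(m+1)},\qquad\eta=\frac{\eps}{2n(m+1)J}.$$
Let $Q$ be the power of $q$ in $[T,qT)$. Let $\mathcal E$ be the set of positive divisors of products of at most $1/\eps$ nonzero integers $g(Q^e)$ with $g\in\mathcal G$ and $1\le e\le L$. There are $O(T^{\eps/2})$ such products, each of size $T^{O(1)}$. So $\#\mathcal E\le T^\eps$ by the divisor bound. None of these choices depends on $N$. From now on we assume $X(N)\ne\emptyset$.

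\emph{Step 2: the exceptional divisor.} For $1\le e\le L$ put $E_e=\sum_{i=0}^mQ^{ei}[q^{j_1}]$. Let $N_e'$ be an order which occurs most often among the elements of $E_e^\perp$. It divides $N$, and by Lemma \ref{lem:rec} it divides some nonzero $g(Q^e)$. As $N$ has $T^{o(1)}$ divisors, Lemma \ref{lem:prog}(ii) for the moduli $N$ and $N_e'$ gives
$$\#E_e\ge T^{-o(1)}\frac N{N_e'}\#(E_e\bmod N_e')=T^{-o(1)}\#(E_e+N_e'R).$$
Hence $N_e'R\prec_{T^\eps}E_e$. Start with $N_1=1$, and replace $N_1$ by some $\operatorname{lcm}(N_1,N_e')$ as long as this increases it by a factor greater than $T^\eps$. This stops after at most $1/\eps$ steps. Then $N_1\in\mathcal E$, and $N_1R\prec_{T^{2\eps}}\gamma E_e$ for all $e\le L$ and $\gamma\in\Gamma$. The number $M_1=N_1/\gcd(N_0,N_1)$ divides $M$ and lies in $\mathcal E$.

\emph{Step 3: a basis.} Let $D_1$ be a basis of $U$, with ranks computed modulo $N_1$. Then $D_1$ is also independent modulo $N$. The set $\sums U$ meets $O(T^\eps M_1)$ classes modulo $N_1$, so
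\begin{equation}\label{eq:D1}|D_1|\le\log_TM_1+\eps+o(1).\end{equation}
Moreover $\sums U\prec_{T^\eps}\sums{D_1}+N_1R$. With \eqref{eq:U} and Step 2 we get
\begin{equation}\label{eq:cover}N_0R\prec_{T^{5\eps}}\sums{D_1}+\gamma E_e\quad\text{for all }e\le L\text{ and }\gamma\in\Gamma.\end{equation}
Extend $D_1$ to a basis $D$ of $U$ modulo $N$. Then $|D|\le1+o(1)$ and $N_0R\prec_{T^{3\eps}}\sums D$. Starting at its beginning, cut each block of $D$ into \emph{cells} of $j_1$ digits, leaving a remainder of fewer than $j_1$ digits. There are at most $2/\kappa$ cells.

\emph{Step 4: a subset on which zero sets are small.} For a nonempty invariant $Y\subset X(N)$ let $f(Y)$ be the number of unions of cells which are free on $Y$. This number is bounded. Choose $Y$ such that $h_Y(N_0R)(\log T)^{-f(Y)}$ is maximal, and put $y=\log_Th_Y(N_0R)$. Then $h_{X(N)}(N_0R)\le T^{y+o(1)}$, so it suffices to bound $y$.

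Let $A$ be a union of cells which is free on $Y$, and let $Y_0\subset Y$ be the zero set of an $A$-polynomial. Then $Y_0$ is invariant, and it is empty or has $f(Y_0)<f(Y)$. Therefore
\begin{equation}\label{eq:small}h_{Y_0}(N_0R)\le T^y/\log T.\end{equation}

\emph{Step 5: the main claim.} Let $D_1\subset I\subset D$, where $I$ consists of initial parts of the blocks of $D$. Put $S=\sums I$, $r=|I|$ and $y_I=\log_Th_Y(S)$. We claim that
\begin{equation}\label{eq:claim}y_I\ge(d-1)r+(d+1)(\mu-r)+(2d+5)\eps\quad\text{implies}\quad y_I\ge y-9n\eps.\end{equation}

Apply Lemma \ref{lem:free} to $I$ and round down to whole cells, which costs a length of at most $w\kappa+o(1)=\eps+o(1)$. We get a union of cells $A\subset I$ which is free on $Y$ and has
$$|A|\ge(d+1)(\mu-r+2\eps)+2\eps-o(1).$$
Let $1\le\nu\le L$. Since $I$ is independent, \eqref{eq:U} gives $\rk(A/Q^{-\nu}S)\le\mu-r+2\eps+o(1)$. So Lemma \ref{lem:pack} yields $A_\nu\subset A$ with $|A_\nu|\ge\eps$, to which Proposition \ref{prop:abs} applies with the progression $Q^{-\nu}S$. Transport its conclusion by the automorphism attached to $Q^\nu q^s$. For every $s\ge0$ we obtain a subspace $Z_{\nu,s}\subset V_Y(q^sS')$, where $S'$ is a sum of boundedly many copies of $S$, such that
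\begin{equation}\label{eq:Z}\dim\big(V_Y(Q^\nu q^s\sums{A_\nu})Z_{\nu,s}C\big)\ll T^{n\eta}\dim(Z_{\nu,s}C)\quad\text{for all subspaces }C.\end{equation}
It contains a function whose zero set lies in that of an $A$-polynomial.

The set $A_\nu$ contains at least $\eps j_1/2$ digits of some cell. Colour $\nu$ by such a cell. By the choice of $L$ there are $\nu_0,e\ge1$ such that all $\nu=\nu_0+ie$ with $0\le i\le m$ have the same colour, say $\{\gamma\}\times[a,a+j_1)$. Fix one of these $\nu$, and shift the positions of the digits of $A_\nu$ by a uniformly random integer $s\in[0,2j_1)$. Any given digit of the block $\{\gamma\}\times[a+j_1,a+2j_1)$ is then covered with probability at least $\eps/4$. So there are $J$ shifts which leave at most $(1-\eps/4)^Jj_1$ digits of this block uncovered, and these digits form boundedly many blocks. With $\gamma_0=Q^{\nu_0}\gamma q^{a+j_1}$ we conclude that
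$$\gamma_0E_e\prec_{T^{\eps/(2n)}}\sum_{(\nu,s)}Q^\nu q^s\sums{A_\nu},$$
where the sum runs over the $(m+1)J$ chosen pairs.

Let $Z$ be the product of the corresponding spaces $Z_{\nu,s}$. Applying \eqref{eq:Z} once for each pair we find
$$\dim\big(V_Y(\gamma_0E_e+S)Z\big)\ll T^\eps\dim(ZV_Y(S)).$$
The space $ZV_Y(S)$ lies in $V_Y(S^+)$, where $S^+$ arises from $S$ by multiplying its at most $w$ side lengths by $O(q^{2j_1})$. As $S^+\prec_{T^{2\eps}}S$, the right hand side is $O(T^{y_I+(2n+1)\eps})$.

On the other hand $Z$ contains a function $F$ whose zero set is covered by boundedly many sets $Y_0$ as in \eqref{eq:small}. By \eqref{eq:image} the set $Y'=\{\x\in Y:F(\x)\ne0\}$ has $h_{Y'}(N_0R)\ge T^y/2$. Now \eqref{eq:cover} gives
$$T^{y-5n\eps}\ll h_{Y'}(\gamma_0E_e+S)=\dim\big(F\,V_Y(\gamma_0E_e+S)\big)\ll T^{y_I+(2n+1)\eps}.$$
This proves \eqref{eq:claim}.

\emph{Step 6: conclusion.} By \eqref{eq:hilb} we always have $y_I\le d|I|+o(1)$. If $y_{D_1}\ge y-9n\eps$, the proposition follows from \eqref{eq:D1}. Otherwise let $I$ grow from $D_1$ to $D$ one digit at a time. Each digit changes $y_I$ by $o(1)$, and $y_D\ge y-3n\eps-o(1)$. So the last $I$ with $y_I<y-9n\eps$ satisfies $y_I=y-9n\eps+o(1)$. For this $I$ we have, by \eqref{eq:claim},
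$$y_I<(d+1)\mu-2r+(2d+5)\eps\qquad\text{and}\qquad y_I\le dr+o(1).$$
Eliminating $r$ gives $y_I\le\frac{d(d+1)}{d+2}\mu+(2d+5)\eps+o(1)$, and $\frac{d(d+1)}{d+2}=d-\frac d{d+2}$.\end{proof}

\section{Summation over the orders}\label{sec:sum}
In this section we prove the main theorem when the stabilizer is trivial. We first verify hypothesis \eqref{eq:W} in the situation where it is needed.

\begin{lemma}\label{lem:prime}Let $\sigma\in\Gamma$ have prime order $\rho>\lceil3/\eps\rceil$. Put $N_0=\gcd(\sigma-1,N)$ and $M=N/N_0$. Then there is a set $W$ of powers of $\sigma$ which satisfies \eqref{eq:W} and whose size is bounded in terms of $\eps$ alone.\end{lemma}
\begin{proof}Put $r=\lceil3/\eps\rceil$, $c=\eps/(20r)$, $t=T^\eps$ and $\mathcal D(W,t)=(\sum_{\gamma\in W}\gamma[t])^\perp$. Among the nonempty sets $W$ of powers of $\sigma$ choose one which minimises
$$\#\mathcal D(W,t)\cdot T^{c(1+1/2+\dots+1/w)},\qquad w=\#W.$$
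Comparison with $\{1\}$ shows that the harmonic sum is at most $1+1/c$. So $w$ is bounded. Put $\lambda=T^{c/(w+1)}$. For every power $\gamma$ of $\sigma$ we have $\#\mathcal D(W\cup\{\gamma\},t)\ge\#\mathcal D(W,t)/\lambda$.

Let $b\in\mathcal D(W,\lambda^2t)$. The sets $ab+\mathcal D(W\cup\{\gamma\},t)$ with $0\le a\le\lambda^2$ lie in $\mathcal D(W,t/2)$, which has $O(\#\mathcal D(W,t))$ elements by Lemma \ref{lem:prog}. So two of them meet, and $\|ab\gamma\|\le2/t$ for some $1\le a\le\lambda^2$. Thus modulo $1$ we can write $b\gamma$ as the sum of a fraction with denominator at most $\lambda^2$ and a rational number $y(\gamma)$ with $|y(\gamma)|\le2/t$.

By the pigeonhole principle there is a nonzero $f=\sum f_jx^j\in\Z[x]$ of degree less than $r$ with $|f_j|\le T^{\eps/3}$ and $f(\sigma)=0$ in $R$. The number $\sum_jf_jy(\sigma^j\gamma)$ has denominator at most $\lambda^{2r}\le T^{\eps/10}$ and absolute value $O(T^{-2\eps/3})$, so it is zero. Hence the sequence $y(\sigma^i)$ is annihilated by $f$ and by $x^\rho-1$. The $\rho$-th cyclotomic polynomial is irreducible of degree at least $r$, so the sequence is constant. It follows that $b(\sigma-1)$ has order at most $\lambda^4$. This leaves at most $\lambda^8N_0$ possibilities for $b$. By Lemma \ref{lem:prog} we get
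$$\#\sum_{\gamma\in W}\gamma[t]\gg\lambda^{-2w}\frac N{\#\mathcal D(W,\lambda^2t)}\ge\lambda^{-2w-8}M\ge T^{-8c}M.\qedhere$$\end{proof}

\begin{theorem}\label{thm:trivial}Let $X\subset\Gm^n(\overline\F_p)$ be irreducible of dimension $d\ge1$ with trivial stabilizer, and let $s=\min\{1/2,d/(d+2)\}$. Then $\#X_T\ll_{X,\eps}T^{d+1/2-s+\eps}$.\end{theorem}
\begin{proof}It suffices to prove the bound with $\eps$ multiplied by a constant depending on $n$. We sum $\#X(N)$ over the $N\le T$ coprime to $p$. Let $N^\sharp$ be the powerful part of $N$, that is, the product of the prime powers $\ell^a$ with $a\ge2$ which divide $N$ exactly.

Suppose first that $k(N)>T^{2\eps}k(N^\sharp)$. Among all $N_0$ with $N^\sharp\mid N_0\mid N$ choose one which maximises $N_0^\eps/k(N_0)$, and put $M=N/N_0$. Then \eqref{eq:long} holds. Moreover $k(N_0)\le T^\eps k(N^\sharp)$, so $M\ge k(N)/k(N_0)\ge T^\eps$. By Proposition \ref{prop:long} these $N$ contribute $O(T^{d+\eps})$ in total.

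From now on let $k=k(N)\le T^{2\eps}k(N^\sharp)$. As $k(N^\sharp)$ divides $k$, there are at most $T^{2\eps}$ values of $k$ for a given $N^\sharp$. Let $\omega$ be the number of distinct prime factors of $k$ and put $z=2^{\omega/\eps}$. Write $N=N^\sharp N'N''$, where the prime factors of $N'$ exceed $z$ and those of $N''$ do not. Put $B=N^\sharp N'$, and let $\mathcal B$ be the set of all $B$ which arise in this way.

We show that $\mathcal B$ is sparse. A prime $\ell$ with $k(\ell)=e$ divides $q^e-1$ and is congruent to $1$ modulo $e$. So at most $\min\{e\log_2q,x/e\}\ll x^{1/2}$ such primes lie below $x$, and $\sum_{k(\ell)=e}\ell^{-1/2-\eps}\ll1$ uniformly in $e$. Since $\ell>e$, it follows that
$$\sum_{\ell>z,\ k(\ell)\mid k}\ell^{-1/2-3\eps}\ll z^{-\eps}\sum_{e\mid k}e^{-\eps}\ll z^{-\eps}2^\omega=1.$$
Hence for a given $k$ the sum of $N'^{-1/2-3\eps}$ over all possible $N'$ is bounded. The corresponding sum over all powerful numbers converges. Therefore $\sum_{B\in\mathcal B}B^{-1/2-3\eps}\ll T^{2\eps}$, and so
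\begin{equation}\label{eq:sparse}\sum_{B\in\mathcal B}B^{-s}\ll T^{1/2-s+5\eps}.\end{equation}

Next we find a factorisation $N=N_0M$ with $M\le T^\eps B$ to which Lemma \ref{lem:fibre} and Proposition \ref{prop:single} apply, with $w_0$ depending only on $\eps$. Let $\omega_0$ be large in terms of $\eps$. If $\omega\le\omega_0$, then $N''$ is bounded. We take $N_0=1$ and $W=\{t^i:0\le i\le2/\eps\}$, where $t$ is the largest power of $q$ not exceeding $T^\eps$.

If $\omega>\omega_0$, consider the $\lceil\omega/2\rceil$ largest prime factors of $k$. They are all at least $\omega/2$. For a prime $\ell\le z$ at most $\log z/\log(\omega/2)\le\eps\omega/2$ of them divide $\ell-1$. By averaging, one of them, say $\rho$, has the property that the primes $\ell\mid N''$ with $\rho\mid\ell-1$ have product at most $T^\eps$. The element $\sigma=q^{k/\rho}$ has order $\rho$ and is congruent to $1$ modulo every other prime factor of $N''$. We take $N_0=\gcd(\sigma-1,N)$ and obtain $W$ from Lemma \ref{lem:prime}.

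In both cases $M$ has a divisor $M_1\in\mathcal E$ with
$$\#X(N)\ll T^{C\eps}N_0^{d-1}(M_1^d+M^{d-s})\le T^{d-1+(C+1)\eps}(M_1+B^{1-s}).$$
A given $M_1$ divides at most $T/M_1$ of the $N$, and a given $B$ divides at most $T/B$ of them. So the remaining $N$ contribute
$$\ll T^{d+(C+1)\eps}\Big(\#\mathcal E+\sum_{B\in\mathcal B}B^{-s}\Big),$$
and the theorem follows from \eqref{eq:sparse}.\end{proof}

\section{Generalisation}\label{sec:gen}
We pass to arbitrary fields and stabilizers. The stabilizer is handled as in \cite{Sch}.

\begin{proof}[Proof of Theorem \ref{thm:main}]We may assume $d\ge1$. If the torsion points are not Zariski dense in $X$, they lie in an algebraic set of dimension at most $d-1$. Then $\#X_T\ll T^d$ by the general bound in Proposition 1.3 of \cite{Sch}. So assume that they are dense. In characteristic zero $X$ would be a torsion coset by Laurent's theorem \cite{Lau}. Hence $K$ has characteristic $p>0$, and $X$ is defined over $\overline\F_p$. We may assume $K=\overline\F_p$. We have $\delta<d$, since otherwise $X$ would be a torsion coset.

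Let $G=\Stab(X)$ and let $\pi:\Gm^n\to\Gm^{n-\delta}$ be a surjective homomorphism with kernel $G$. Then $X'=\pi(X)$ is closed and irreducible of dimension $d-\delta$, and its stabilizer is trivial. The fibre over a point of order $N$ is a coset of $G$ all of whose points have order at least $N$. By Lemma 6.2 of \cite{Sch} such a coset has $O_G(T^{\delta+1}/N)$ points of order at most $T$. Hence
$$\#X_T\ll T^{\delta+1}\sum_{N\le T}\frac{\#X'(N)}N.$$
Theorem \ref{thm:trivial} gives $\#X'_T\ll T^{d-\delta+\theta+\eps}$, where $\theta=1/6$ if $d-\delta=1$ and $\theta=0$ otherwise. This exponent exceeds $1$, so partial summation yields $\#X_T\ll T^{d+\theta+\eps}$.\end{proof}

\section{Lower bounds}\label{sec:lower}
The lower bound $T^d$ comes from a single finite field of size about $T$. For special $T$ many slightly larger fields each contribute as much, through their subgroups of small index.

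\begin{proof}[Proof of Theorem \ref{thm:lower}]Every $N\le T$ coprime to $p$ has a multiple in $[T/3,T]$ which is coprime to $p$. So $\#(X'\times\Gm^\delta)_T\ge(T/3)^\delta\#X'_T$ for any $X'$, and we may assume $\delta=0$.

Fix $m$. Put $J_1=2$ and $J_{i+1}=J_i+(p^{J_i})!$. Let $k\to\infty$ with $k\equiv-J_m\bmod(p^{J_m})!$, and put $T=p^{k+1}$ and $Q_i=p^{k+J_i}$ for $1\le i\le m$. Then $(p^{J_i})!$ divides $k+J_i$. Hence every $e\in(p^{J_i-1},p^{J_i}]$ coprime to $p$ divides $Q_i-1$.

For $e\mid Q_i-1$ let $P_i(e)$ be the set of points of $X$ whose coordinates are $e$-th powers in $\F_{Q_i}^*$. The hypersurface $y_1^e+\dots+y_{d+1}^e=1$ is geometrically irreducible. So for fixed $e$ the Lang--Weil estimate \cite{LW} gives $\#P_i(e)=(1+o(1))Q_i^d/e^{d+1}$.

For $e$ in the range above remove from $P_i(e)$ all $P_i(e\ell)$, where $\ell\le p^{J_i}$ is prime and $e\ell\mid Q_i-1$. Since $\sum_\ell\ell^{-2}<1/2$, at least $Q_i^d/(2e^{d+1})$ points remain for large $k$. Their orders are at most $Q_i/e\le T$. For fixed $i$ the remaining sets are disjoint, because $P_i(e)\cap P_i(e')=P_i(\operatorname{lcm}(e,e'))$. Summing over $e$ we find at least $cT^d$ points of $X_T$ over $\F_{Q_i}$, where $c>0$ depends only on $p$ and $d$.

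Any two of the fields $\F_{Q_i}$ have at most $p^{J_m}$ elements in common. Thus $\#X_T\ge cmT^d-O_{m,p,d}(1)$, and $m$ was arbitrary.\end{proof}

\appendix
\section{Progressions and lattice points}
We use two standard facts about a lattice $\Lambda$ and a symmetric convex body $B$ in bounded dimension, see Chapter 3 of \cite{TV}. Any translate of a bounded dilate of $B$ contains $O(\#(\Lambda\cap B))$ lattice points. If $\Lambda\cap B$ spans the ambient space, then $\#(\Lambda\cap B)\asymp\operatorname{vol}(B)/\det\Lambda$.

\begin{proof}[Proof of Lemma \ref{lem:prog}]The first part of (i) is clear, and it gives $S-S\prec_1S$. The second part is Ruzsa's covering argument: a maximal family of disjoint sets $a+S$ with $a\in A$ has at most $\lambda$ members, and the corresponding sets $a+S-S$ cover $A$.

For (ii) let $\Lambda=\{\mathbf a\in\Z^w:\sum a_i\gamma_i=0\text{ in }R\}$, a lattice of determinant $N$, and let $B=\prod[-t_i,t_i]$. Each element of $S$ has $\asymp\#(\Lambda\cap B)$ preimages in $\Z^w\cap2B$. Hence
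\begin{equation}\label{eq:lattice}\#S\cdot\#(\Lambda\cap B)\asymp t_1\cdots t_w.\end{equation}
Let $B^*=\prod[-1/t_i,1/t_i]$. Poisson summation for $\exp(-\pi\sum a_i^2/t_i^2)$ and the first fact give $\#(\Lambda\cap B)\asymp N^{-1}t_1\cdots t_w\,\#(\Lambda^*\cap B^*)$. The dual lattice is $\Lambda^*=\Z^w+\Z(\gamma_1,\dots,\gamma_w)/N$, so $\#(\Lambda^*\cap B^*)\asymp\#S^\perp$.

For (iii) let $\Lambda\subset\Z^{w+1}$ be the lattice attached to $\gamma_1,\dots,\gamma_w,\gamma$, and let $B_j=B\times[-q^j,q^j]$. The real span $V$ of $\Lambda\cap B_j$ increases with $j$, so it is constant on each of at most $w+2$ intervals. On such an interval $\#(\Lambda\cap B_j)$ is proportional to $\operatorname{vol}(V\cap B_j)$ up to a bounded factor. If the last coordinate vanishes on $V$, this volume is constant. Otherwise let $E\in(0,\infty]$ be the supremum of the last coordinate on the symmetric convex set $V\cap(B\times\mathbb R)$. By the Brunn--Minkowski inequality no slice of this set at a fixed height is larger than the central one. By convexity the slices at height at most $E/2$ are comparable to it. So the volume is proportional to $\min\{q^j,E\}$ up to a bounded factor. Now (iii) follows from \eqref{eq:lattice}.\end{proof}

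\begin{thebibliography}{HBK00}
\bibitem[And63]{And}G. E. Andrews. A lower bound for the volume of strictly convex bodies with many boundary lattice points. \emph{Trans. Amer. Math. Soc.} 106:270--279, 1963.
\bibitem[BT24]{BT}J. Blikstad and T.-W. Tu. Efficient matroid intersection via a batch-update auction algorithm. arXiv:2410.14901, 2024.
\bibitem[Bou05]{Bou}J. Bourgain. Exponential sum estimates over subgroups of $\Z_q^*$, $q$ arbitrary. \emph{J. Anal. Math.} 97:317--355, 2005.
\bibitem[CZ13]{CZ}P. Corvaja and U. Zannier. Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields. \emph{J. Eur. Math. Soc.} 15:1927--1942, 2013.
\bibitem[Edm65]{Edm}J. Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards} 69B:73--77, 1965.
\bibitem[GV88]{GV}A. Garc\'ia and J. F. Voloch. Fermat curves over finite fields. \emph{J. Number Theory} 30:345--356, 1988.
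\bibitem[HBK00]{HBK}D. R. Heath-Brown and S. Konyagin. New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum. \emph{Q. J. Math.} 51:221--235, 2000.
\bibitem[Hin88]{Hin}M. Hindry. Autour d'une conjecture de Serge Lang. \emph{Invent. Math.} 94:575--603, 1988.
\bibitem[Hru01]{Hru}E. Hrushovski. The Manin--Mumford conjecture and the model theory of difference fields. \emph{Ann. Pure Appl. Logic} 112:43--115, 2001.
\bibitem[LW54]{LW}S. Lang and A. Weil. Number of points of varieties in finite fields. \emph{Amer. J. Math.} 76:819--827, 1954.
\bibitem[Lau84]{Lau}M. Laurent. \'Equations diophantiennes exponentielles. \emph{Invent. Math.} 78:299--327, 1984.
\bibitem[Lec11]{Lec}C. Lecouvey. Pl\"unnecke and Kneser type theorems for dimension estimates. arXiv:1109.0134, 2011.
\bibitem[Pet12]{Pet}G. Petridis. New proofs of Pl\"unnecke-type estimates for product sets in groups. \emph{Combinatorica} 32:721--733, 2012.
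\bibitem[Sch22]{Sch}G. Schefer. Counting torsion points on subvarieties of the algebraic torus. arXiv:2209.11441, 2022.
\bibitem[TV06]{TV}T. Tao and V. Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.
\bibitem[Vol07]{Vol}J. F. Voloch. On the order of points on curves over finite fields. \emph{Integers} 7:A49, 2007.
\end{thebibliography}

\end{document}
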